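# A short proof of the classification of the anyon sectors of Kitaev's quantum double model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bols and Vadnerkar proved that the anyon sectors of Kitaev's quantum double model on the infinite triangular lattice, for any finite gauge group $G$, are in bijection with the irreducible representations of the quantum double $\mathcal D(G)$. We give a short, self-contained proof. It rests on one formula, which compresses a local observable to an element of $\mathcal D(G)$, and it needs no ribbon operators, amplimorphisms or character computations.

## 1 Introduction

A topologically ordered spin system in two dimensions has point-like excitations, called anyons, which no local operation can create singly. Kitaev's quantum double models [Kit03] are the basic solvable examples. There is one for each finite group $G$, and its anyons are labelled by the irreducible representations of the quantum double algebra $\mathcal D(G)$.

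In infinite volume an anyon type can be defined from the ground state alone. It is a class of irreducible representations of the observable algebra that are equivalent to the ground state representation on every cone. This version of the Doplicher–Haag–Roberts criterion [DHR71] was brought to spin systems in [Naa11] and developed in [Oga22]. The resulting *anyon sectors* were classified for the toric code in [Naa13], and for every finite $G$ by Bols and Vadnerkar [BV25].

The proof in [BV25] builds explicit bases of constrained states in finite volume, together with operators that change their bulk and boundary labels. It separates the sectors with charge detectors on closed ribbons, and verifies the criterion by identifying them with the amplimorphism representations of [Naa15]. Two later classifications cover wider classes of models. Bols and Kjær [BK25] treat Levin–Wen models through skein modules and string operators. Kato and Ogata [KO26] match anyon sectors with the charge labels of the entanglement bootstrap, through the theory of information convex sets.

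In this paper we prove the theorem of [BV25] without any of this machinery. In a representation of the observable algebra, consider the vectors that satisfy all ground state constraints away from one site. They form a $\mathcal D(G)$-module. We show that every local observable, compressed to this module, acts as an element of $\mathcal D(G)$ that does not depend on the representation. This element is a scalar if the observable avoids a strip running from the site to infinity. The first statement shows that the module determines the sector, and the second yields the cone criterion. Apart from elementary Hilbert space theory, we use only Euler's formula for a disk, the GNS construction and the Krein–Milman theorem.

Several ideas come from earlier work. The action of $\mathcal D(G)$ at a site is due to Kitaev. The states constrained away from one site, the use of free and transitive gauge actions, and the route to completeness (cover the plane by two cones, then sweep the excitations to a site) are from [BV25]. Our compression formula is a punctured version of the gauge averaging used for ground states in [FN15, CDH+20, CHK+24], in the spirit of the axioms of [JNPW23]. A related local property of Levin–Wen anyon states is noted in [WW26]. Kato and Ogata [KO26] also derive the criterion from agreement with the ground state on cones, and our multiplicity argument is an elementary substitute for the infiniteness of cone algebras [Naa11, Oga22]. No result from these papers is assumed.

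Section 2 describes the model and states the theorem. Section 3 proves the compression formula and constructs one irreducible representation for each irreducible $\mathcal D(G)$-module. Section 4 shows that these are anyon representations, and Section 5 shows that there are no others.

## 2 Setup and main results

### 2.1 Algebra of observables

Let $\Gamma$ be the triangular lattice in $\mathbb R^2$ with edges of unit length, each given a reference orientation. Let $G$ be a finite group and write $\bar g=g^{-1}$. We assume $G\neq\{1\}$, since otherwise the observable algebra is $\mathbb C$ and the classification is trivial.

Each edge carries the Hilbert space $\mathbb C^G$. For a finite set of edges $S$, let $\mathcal A_S$ be the algebra of operators on $\bigotimes_{e\in S}\mathbb C^G$. The union of these algebras is $\mathcal A_{\rm loc}$, and its norm closure is the observable algebra $\mathcal A$. For $\Lambda\subset\mathbb R^2$, let $\mathcal A_\Lambda$ be the $C^*$-subalgebra generated by the edges with midpoint in $\Lambda$. Representations are unital $*$-representations.

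A *configuration* on $S$ is an element $x\in G^S$. It labels a basis vector $|x\rangle$ and a projector $T^x=|x\rangle\langle x|\in\mathcal A_S$. An edge traversed against its orientation is given the value $\bar x_e$.

A *site* $s=(v,f)$ is a face $f$ together with one of its vertices $v$. The *flux* $\phi_s(x)$ is the ordered product of the values of $x$ counterclockwise around $f$, starting at $v$. We call $x$ *flat* at $f$ if $\phi_s(x)=1$. This does not depend on the choice of $v$.

A *gauge transformation* is a finitely supported map $k$ from the vertices to $G$. It acts on configurations by
$$(kx)_e=k_v\,x_e\,\bar k_w\qquad\text{for an edge } e \text{ from } v \text{ to } w.$$
Let $A^k\in\mathcal A_{\rm loc}$ be the unitary $|x\rangle\mapsto|kx\rangle$, supported on the edges that meet the support of $k$. It factors into commuting unitaries as $A^k=\prod_vA_v^{k_v}$, where $A_v^h$ is the transformation by $h$ at the single vertex $v$. We have
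$$A^kT^x(A^k)^*=T^{kx},\qquad \phi_{(v,f)}(kx)=k_v\,\phi_{(v,f)}(x)\,\bar k_v. \tag{1}$$

### 2.2 The Hamiltonian and its frustration free ground state

For $s=(v,f)$, let $B_s^g$ be the projector onto the configurations with $\phi_s=g$. Put
$$A_v=\frac1{|G|}\sum_{h\in G}A_v^h,\qquad B_f=B_s^1 .$$
We call the projectors $A_v$ and $B_f$ the *constraints*. By (1) they all commute. The Hamiltonian is the formal sum $\sum_v(1-A_v)+\sum_f(1-B_f)$. A *frustration free ground state* is a state taking the value $1$ on every constraint.

**Proposition 2.1** ([Naa12]). *There is exactly one frustration free ground state $\omega_0$, and it is pure.*

We reprove this in Section 3.3. The GNS triple of $\omega_0$ is denoted $(\pi_0,\mathcal H_0,\Omega_0)$.

### 2.3 Classification of anyon sectors

A *cone* is a set of the form $\{t\in\mathbb R^2:(t-a)\cdot\hat v>\|t-a\|\cos(\theta/2)\}$, where $a\in\mathbb R^2$, $\hat v$ is a unit vector and $0<\theta<2\pi$.

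**Definition 2.2.** A representation $\pi$ of $\mathcal A$ satisfies the *superselection criterion* if $\pi|_{\mathcal A_\Lambda}$ and $\pi_0|_{\mathcal A_\Lambda}$ are unitarily equivalent for every cone $\Lambda$. If $\pi$ is also irreducible, it is an *anyon representation*, and its unitary equivalence class is an *anyon sector*.

The quantum double $\mathcal D(G)$ is the finite-dimensional $C^*$-algebra with basis $\{\mathsf a^h\mathsf b^g\}_{h,g\in G}$. Here $h\mapsto\mathsf a^h$ is a unitary representation of $G$, the $\mathsf b^g$ are orthogonal projectors summing to $1$, and
$$\mathsf a^h\mathsf b^g=\mathsf b^{hg\bar h}\mathsf a^h.$$
Its irreducible representations are labelled by pairs $RC$, where $C$ is a conjugacy class and $R$ is an irreducible representation of the centralizer of an element of $C$ [Gou93]. We use $RC$ only as a label. By a *module* we mean a $*$-representation of $\mathcal D(G)$.

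**Theorem 2.3** ([BV25, Theorem 2.4]). *One can assign an anyon representation $\pi^{RC}$ to every irreducible representation $RC$ of $\mathcal D(G)$ so that:*

1. *$\pi^{RC}$ and $\pi^{R'C'}$ are disjoint whenever $RC\neq R'C'$;*
2. *every anyon representation is unitarily equivalent to some $\pi^{RC}$.*

The proof is completed in Section 5.2.

## 3 Anyon states

In this section we study vectors that satisfy every constraint except possibly the two at one site. Fix an arbitrary site $s=(v_0,f_0)$. Fix also a *cut* $\ell$, by which we mean a half-line that starts in the interior of $f_0$ and contains no vertex. The faces that meet $\ell$ form its *strip*.

### 3.1 Configurations on a punctured hexagon

For $n\ge1$, consider the regular lattice hexagon of side $n$ centred at $v_0$. Let $V_n$, $E_n$ and $F_n$ be the sets of vertices, edges and faces contained in it. Let $\partial V_n$ and $\partial E_n$ be the vertices and edges on its boundary. Then
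$$|V_n|-|E_n|+|F_n|=1,\qquad |\partial V_n|=|\partial E_n|. \tag{2}$$
We need two groups of gauge transformations and one set of configurations:

- $K_n$ consists of the gauge transformations supported on $V_n\setminus\partial V_n$.
- $M_n$ consists of the gauge transformations supported on $V_n\setminus\{v_0\}$.
- $Y_n$ consists of the configurations on $E_n$ that are flat at every face of $F_n\setminus\{f_0\}$.

By (1), both groups preserve $Y_n$.

If $(kx)_e=x_e$ and $k$ equals $1$ at one end of $e$, then $k$ equals $1$ at the other end. This gives a rigidity property.

> **(R)** If $kx=x$ on a connected set of edges and $k$ equals $1$ at one of its vertices, then $k$ equals $1$ at all of its vertices.

In particular, $K_n$ and $M_n$ act freely on $G^{E_n}$.

For $g\in G$, let $c^g$ be the configuration on $E_n$ with value $g$ on each edge that crosses $\ell$, traversed from the right of $\ell$ to its left, and value $1$ on all other edges. The cut leaves $f_0$ once, and it both enters and leaves every other face that it meets. Hence $c^g\in Y_n$ and $\phi_s(c^g)=g$.

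**Lemma 3.1.**

(a) *Every configuration on $\partial E_n$ extends to an element of $Y_n$, and its extensions form a single $K_n$-orbit.*

(b) *The map $(m,g)\mapsto mc^g$ is a bijection from $M_n\times G$ to $Y_n$, and $\phi_s(mc^g)=g$.*

*Proof.* (a) Regard two faces of $F_n$ as adjacent if they share an edge, and choose a spanning tree of this graph with root $f_0$. For $f\ne f_0$, let $e_f$ be the edge that $f$ shares with its parent. These are $|F_n|-1$ distinct edges, none of them in $\partial E_n$.

Assign arbitrary values to all other edges of $E_n$, and visit the faces $f\neq f_0$ in order of decreasing distance from the root in the tree. When $f$ is reached, its two edges other than $e_f$ already have values, so exactly one value on $e_f$ makes $f$ flat. The number of extensions of a given boundary configuration is therefore
$$|G|^{|E_n|-|\partial E_n|-(|F_n|-1)}=|G|^{|V_n|-|\partial V_n|}=|K_n|,$$
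by (2). The group $K_n$ permutes these extensions freely, so it permutes them transitively.

(b) The flux of $mc^g$ at $s$ is $g$ by (1), and $M_n$ acts freely, so the map is injective. By (a) and (2),
$$|Y_n|=|G|^{|\partial E_n|}\,|K_n|=|G|^{|V_n|}=|M_n|\,|G|,$$
so it is bijective. ∎

### 3.2 Compression of local observables

By (1), the assignment $\mathsf a^h\mathsf b^g\mapsto A_{v_0}^hB_s^g$ defines a unital $*$-homomorphism $\iota_s:\mathcal D(G)\to\mathcal A$. Its image commutes with all constraints other than $A_{v_0}$ and $B_{f_0}$.

**Definition 3.2.** For a representation $\pi$ of $\mathcal A$, let $\mathcal W_s(\pi)$ be the space of vectors fixed by $\pi(A_v)$ and $\pi(B_f)$ for all $v\ne v_0$ and $f\ne f_0$. It is a $\mathcal D(G)$-module under $\pi\circ\iota_s$.

**Proposition 3.3.** *For every $O\in\mathcal A_{\rm loc}$ there is an element $\Phi(O)\in\mathcal D(G)$ such that, in every representation $\pi$, the projector $p$ onto $\mathcal W_s(\pi)$ satisfies*
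$$p\,\pi(O)\,p=\pi\big(\iota_s(\Phi(O))\big)\,p. \tag{3}$$
*If the support of $O$ contains no edge of a face in the strip, then $\Phi(O)$ can be taken to be a multiple of $1$.*

*Proof.* We omit $\pi$ from the notation. The projector $p$ commutes with $A^h_{v_0}$ and $B_s^g$. The constraints defining it give
$$A_v^hp=p=pA_v^h\quad(v\neq v_0),\qquad T^xp=0=pT^x\quad(x\in G^{E_n}\setminus Y_n). \tag{4}$$

Choose $n$ so that $O$ is supported on $E_n\setminus\partial E_n$, and expand
$$O=\sum_{x,y\in G^{E_n}}\langle y|O|x\rangle\,|y\rangle\langle x|.$$
The coefficient vanishes unless $x$ and $y$ agree on $\partial E_n$. By (4), $p|y\rangle\langle x|p$ vanishes unless $x,y\in Y_n$. For the remaining terms, Lemma 3.1(a) gives a unique $k\in K_n$ with $y=kx$. Since $A^k\in\mathcal A_{E_n}$, we have $|y\rangle\langle x|=A^kT^x$. Using (4) again,
$$pOp=\sum_{x\in Y_n}\sum_{k\in K_n}\langle kx|O|x\rangle\;A_{v_0}^{k_{v_0}}\;pT^xp .$$

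Write $x=mc^g$ as in Lemma 3.1(b). By (1) and (4), the operator $pT^{mc^g}p$ does not depend on $m\in M_n$. The configurations $mc^g$ are exactly the elements of $Y_n$ with flux $g$ at $s$, so the sum of these operators over $m$ is $B_s^gp$. Therefore
$$pT^{mc^g}p=|M_n|^{-1}B_s^g\,p,$$
and (3) holds with
$$\Phi(O)=\frac1{|M_n|}\sum_{g\in G}\ \sum_{m\in M_n}\ \sum_{k\in K_n}\langle kmc^g|O|mc^g\rangle\;\mathsf a^{k_{v_0}}\,\mathsf b^g. \tag{5}$$

Now suppose that $O$ avoids the strip. Let $S$ be the set of edges of those faces of $F_n$ that meet $\ell$. The cut meets the hexagon in a segment from $f_0$ to the boundary. So $S$ is connected, and its vertices include $v_0$ and a point of $\partial V_n$.

Since $O$ acts as the identity on $S$, the matrix element $\langle kx|O|x\rangle$ vanishes unless $kx=x$ on $S$. By (R), only those $k\in K_n$ that equal $1$ at every vertex of $S$ contribute to (5). For such $k$ we have $k_{v_0}=1$, and $\langle kx|O|x\rangle$ depends only on the values of $x$ outside $S$. Outside $S$, the configuration $mc^g$ does not depend on $g$. Thus (5) is a multiple of $\sum_g\mathsf b^g=1$. ∎

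### 3.3 The representations $\pi^{RC}$

**Proposition 3.4.**

(a) *If $\pi$ is irreducible and $\mathcal W_s(\pi)\ne0$, then $\mathcal W_s(\pi)$ is an irreducible module.*

(b) *For each $RC$ there is an irreducible representation $\pi^{RC}$ of $\mathcal A$ with $\mathcal W_s(\pi^{RC})\cong RC$.*

(c) *If $\pi$ is any representation and $\mathcal W_s(\pi)$ contains a copy of $RC$, then $\pi$ contains a copy of $\pi^{RC}$.*

*Proof.* (a) Let $0\neq\xi\in\mathcal W_s(\pi)$. Since $\xi$ is cyclic for $\pi$, the set $p\,\pi(\mathcal A_{\rm loc})\xi$ is dense in $\mathcal W_s(\pi)$. By (3), it lies in the finite-dimensional submodule generated by $\xi$. So every nonzero vector generates the whole module.

(b) Let $z=\sum_{h,g}z_{h,g}\,\mathsf a^h\mathsf b^g$ be the minimal central projector of $\mathcal D(G)$ belonging to $RC$. Define a decreasing sequence of projectors
$$Q_n=\iota_s(z)\prod_{\substack{v\in V_n\setminus\partial V_n\\ v\neq v_0}}A_v\prod_{\substack{f\in F_n\\ f\ne f_0}}B_f\ \in\mathcal A_{E_n}.$$
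Since $c^g\in Y_n$ has flux $g$ at $s$,
$$Q_n|c^g\rangle=\frac{|G|}{|K_n|}\sum_{k\in K_n}z_{k_{v_0},\,g}\,|kc^g\rangle .$$
The configurations $kc^g$ are distinct and some $z_{h,g}$ is nonzero, so $Q_n\ne0$.

The sets $\{\omega:\omega(Q_n)=1\}$ are therefore nonempty, decreasing, weak-$*$ compact faces of the state space. Their intersection is a nonempty compact face, so it contains a pure state by the Krein–Milman theorem. Let $\pi^{RC}$ be the GNS representation of such a state. The GNS vector is fixed by every $Q_n$, so it lies in $\mathcal W_s(\pi^{RC})$ and is fixed by $z$. The module is irreducible by (a), and $z$ acts on it nontrivially, so it is $RC$.

(c) Take an isometric module map $\mathcal W_s(\pi^{RC})\to\mathcal W_s(\pi)$, and let it send a unit vector $\xi$ to $\xi'$. By (3), for every local $O$,
$$\langle\xi',\pi(O)\xi'\rangle=\langle\xi',\Phi(O)\xi'\rangle=\langle\xi,\Phi(O)\xi\rangle=\langle\xi,\pi^{RC}(O)\xi\rangle .$$
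By uniqueness of the GNS representation, the subrepresentation generated by $\xi'$ is equivalent to $\pi^{RC}$. ∎

From now on, $\pi^{RC}$ denotes the representation constructed at one fixed base site $s_*$.

*Proof of Proposition 2.1.* Let $\varepsilon$ be the trivial representation of $\mathcal D(G)$, given by $\varepsilon(\mathsf a^h\mathsf b^g)=\delta_{g,1}$. A state is a frustration free ground state exactly when its GNS vector lies in $\mathcal W_s$ and spans a copy of $\varepsilon$. Proposition 3.4(b) provides a pure state of this kind. By (3), any such state is given on local observables by $O\mapsto\varepsilon(\Phi(O))$, so it is unique. ∎

**Corollary 3.5.** *Let $\Lambda\subset\mathbb R^2$ be disjoint from every face of the strip. For every representation $\pi$ and every unit vector $\xi\in\mathcal W_s(\pi)$,*
$$\langle\xi,\pi(O)\xi\rangle=\omega_0(O)\qquad\text{for all }O\in\mathcal A_\Lambda .$$

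*Proof.* For local $O$, Proposition 3.3 shows that the left side is a scalar independent of $\pi$ and $\xi$. Taking $\pi=\pi_0$ and $\xi=\Omega_0$ identifies this scalar. The general case follows by continuity. ∎

## 4 Anyon representations

We now show that the $\pi^{RC}$ satisfy the superselection criterion. Given a cone, we move the excitation to a site whose strip misses the cone, and then compare multiplicities. In the proofs of this section we again omit $\pi$ from the notation.

### 4.1 Moving excitations to a given site

**Definition 4.1.** A representation is *finitely excited* if it has a nonzero vector fixed by all but finitely many constraints.

The representations $\pi_0$ and $\pi^{RC}$ are finitely excited.

**Lemma 4.2.** *If $\pi$ is finitely excited, then $\mathcal W_s(\pi)\ne0$ for every site $s$.*

*Proof.* Let $s=(v_0,f_0)$. Choose $\xi\ne0$ and $n$ such that $\xi$ is fixed by $A_v$ for $v\notin V_n$ and by $B_f$ for $f\notin F_n$. Choose $x\in G^{E_n}$ with $T^x\xi\ne0$. By Lemma 3.1(a), some $y\in Y_n$ agrees with $x$ on $\partial E_n$. Put
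$$\eta=\big(|y\rangle\langle x|\big)\,\xi .$$
Then $\|\eta\|=\|T^x\xi\|\ne0$.

The operator $|y\rangle\langle x|$ commutes with $A_v$ for $v\notin V_n$, because their supports are disjoint. It commutes with $B_f$ for $f\notin F_n$, because their supports overlap only in $\partial E_n$, where both are diagonal. Since also $y\in Y_n$, the vector $\eta$ is fixed by every $A_v$ with $v\notin V_n$ and by every $B_f$ with $f\ne f_0$. Hence
$$\prod_{v\in V_n\setminus\{v_0\}}A_v\;\eta=\frac1{|M_n|}\sum_{m\in M_n}A^m\eta$$
belongs to $\mathcal W_s(\pi)$.

By (1), $A^m\eta$ lies in the range of $T^{my}$. The configurations $my$ are distinct, so the summands are nonzero and mutually orthogonal. Their sum is therefore nonzero. ∎

### 4.2 The $\pi^{RC}$ satisfy the superselection criterion

For a cone $\Lambda$, let $\sigma_\Lambda$ be the GNS representation of $\omega_0|_{\mathcal A_\Lambda}$. We write $\sigma^{\infty}$ for the direct sum of countably infinitely many copies of a representation $\sigma$.

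**Proposition 4.3.** *If $\pi$ is irreducible and finitely excited, then $\pi|_{\mathcal A_\Lambda}\cong\sigma_\Lambda^\infty$ for every cone $\Lambda$. In particular, $\pi$ is an anyon representation.*

*Proof.* The complement of $\Lambda$ contains an open convex cone $\Lambda'$. Choose a point in the interior of a face $f_0$ such that the closed unit disk around it lies in $\Lambda'$. From this point draw a half-line $\ell$ in one of the directions of $\Lambda'$, avoiding the countably many directions that hit a vertex. Every point within distance $1$ of $\ell$ lies in $\Lambda'$, so every face of the strip is disjoint from $\Lambda$.

Let $s$ be a site with face $f_0$. By Lemma 4.2 there is a unit vector $\xi\in\mathcal W_s(\pi)$. By Corollary 3.5, $\mathcal A_\Lambda$ acts on $\mathcal K=\overline{\mathcal A_\Lambda\xi}$ as $\sigma_\Lambda$. Put $\rho=\pi|_{\mathcal A_\Lambda}$ and $\tau=\sigma_\Lambda^\infty$. We show that each of these contains the other.

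*The representation $\rho$ contains $\tau$.* Choose faces $f_1,f_2,\dots$ of the strip, different from $f_0$, no two of which share an edge. Each $B_{f_j}$ commutes with $\mathcal A_\Lambda$ and fixes $\xi$, so it is the identity on $\mathcal K$. Let $L_j$ be the unitary that multiplies the value on one edge of $f_j$ from the left by a fixed $h\ne1$. It commutes with $\mathcal A_\Lambda$, so $L_j\mathcal K$ carries a copy of $\sigma_\Lambda$.

Changing one edge of a flat face destroys its flatness, so $B_{f_j}$ vanishes on $L_j\mathcal K$. For $i\ne j$, it commutes with $L_i$ and so is the identity on $L_i\mathcal K$. The subspaces $L_j\mathcal K$ are therefore mutually orthogonal. Thus $\rho\cong\tau\oplus\rho_1$ for some $\rho_1$.

*The representation $\tau$ contains $\rho$.* Let $O_1,O_2,\dots$ be elements of norm at most $1$ whose span is dense in $\mathcal A_{\Lambda^c}$. Define a bounded operator on $\bigoplus_{j\ge1}\mathcal K$ by
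$$J(\eta_1,\eta_2,\dots)=\sum_j2^{-j}O_j\eta_j .$$
It intertwines $\tau$ with $\rho$. Its range is dense, because $\xi$ is cyclic for $\pi$ and $\mathcal A_{\Lambda^c}\mathcal A_\Lambda$ spans a dense subspace of $\mathcal A$. So $J^*$ is injective, and the isometry in its polar decomposition embeds $\rho$ in $\tau$. Thus $\tau\cong\rho\oplus\rho_2$ for some $\rho_2$.

Since $\tau\cong\tau\oplus\tau\cong\tau^\infty$, the two inclusions give
$$\rho\;\cong\;\tau\oplus\tau\oplus\rho_1\;\cong\;\rho\oplus\tau\;\cong\;\rho\oplus\rho^\infty\oplus\rho_2^\infty\;\cong\;(\rho\oplus\rho_2)^\infty\;\cong\;\tau .$$
This proves the first claim. It applies in particular to $\pi_0$, so $\pi|_{\mathcal A_\Lambda}\cong\pi_0|_{\mathcal A_\Lambda}$ for every cone $\Lambda$. ∎

## 5 Completeness

It remains to show that every anyon representation is finitely excited.

### 5.1 The criterion allows only finitely many excitations

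**Proposition 5.1.** *If $\pi$ satisfies the superselection criterion, then the vectors fixed by all but finitely many constraints are dense in its Hilbert space.*

*Proof.* The half-planes $\Lambda_1=\{t:t_1>-1\}$ and $\Lambda_2=\{t:t_1<1\}$ are cones. The midpoints of the edges supporting a constraint lie within distance $1$ of each other, so every constraint belongs to $\mathcal A_{\Lambda_1}$ or to $\mathcal A_{\Lambda_2}$.

Take the hexagons of Section 3.1 around any vertex. Let $q_{i,n}(\pi)$ project onto the vectors fixed by all constraints in $\mathcal A_{\Lambda_i}$ whose support is disjoint from $E_n$. These projectors increase with $n$.

In the ground state representation, $q_{i,n}(\pi_0)$ fixes $\pi_0(O)\Omega_0$ for every $O\in\mathcal A_{E_n}$, because the constraints concerned commute with $O$ and fix $\Omega_0$. Hence $q_{i,n}(\pi_0)\to1$ strongly. A unitary equivalence on $\mathcal A_{\Lambda_i}$ carries $q_{i,n}(\pi_0)$ to $q_{i,n}(\pi)$, so $q_{i,n}(\pi)\to1$ strongly as well. Therefore
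$$q_{1,n}(\pi)\,q_{2,n}(\pi)\to1\quad\text{strongly}.$$
The two factors commute, since all constraints do. So the range of their product is fixed by every constraint supported outside $E_n$, and this excludes only finitely many constraints. ∎

### 5.2 Classification of anyon sectors

*Proof of Theorem 2.3.* The representations $\pi^{RC}$ of Proposition 3.4 are irreducible and finitely excited. By Proposition 4.3 they are anyon representations.

A unitary equivalence between $\pi^{RC}$ and $\pi^{R'C'}$ restricts to an isomorphism between their modules at $s_*$, and so forces $RC=R'C'$. Inequivalent irreducible representations are disjoint, which proves (1).

Let $\pi$ be an anyon representation. It is finitely excited by Proposition 5.1, so $\mathcal W_{s_*}(\pi)\ne0$ by Lemma 4.2. This module contains some irreducible module $RC$. By Proposition 3.4(c), $\pi$ contains $\pi^{RC}$. Since $\pi$ is irreducible, $\pi\cong\pi^{RC}$, which proves (2). ∎

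**Remark 5.2.** The representations $\pi^{RC}$ agree with those of [BV25], label by label, when the same base site is used. The latter are the GNS representations of pure states that satisfy all constraints away from that site and take the value $1$ on a projector in the block $RC$ of $\mathcal D(G)$. Proposition 3.4 identifies them with ours.

The same argument also covers reducible representations.

**Corollary 5.3.** *A representation satisfies the superselection criterion if and only if it is a nonempty, at most countable direct sum of representations $\pi^{RC}$.*

*Proof.* By Proposition 4.3, such a direct sum restricts to $\sigma_\Lambda^\infty\cong\pi_0|_{\mathcal A_\Lambda}$ on every cone.

Conversely, let $\pi$ satisfy the criterion. The projector onto a nonzero subrepresentation commutes with all constraints, so Proposition 5.1 shows that this subrepresentation is finitely excited. It therefore contains some $\pi^{RC}$, by Lemma 4.2 and Proposition 3.4(c). Hence a maximal orthogonal family of copies of the $\pi^{RC}$ spans the whole Hilbert space. The family is at most countable, because that space is isomorphic to the separable space $\mathcal H_0$. ∎

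## 6 Discussion and outlook

The proof separates the classification into two statements. An irreducible representation satisfies the cone criterion exactly when it is finitely excited (Propositions 4.3 and 5.1). The finitely excited irreducible representations correspond to the irreducible modules of the algebra acting at one site (Proposition 3.4 and Lemma 4.2).

The geometric input is mainly the count in Lemma 3.1 and the resulting formula (5). It would be interesting to find a comparably direct formula for twisted quantum double and Levin–Wen models, with a tube algebra in place of $\mathcal D(G)$.

We have not addressed fusion and braiding. They are determined in [BHNV25], where ribbon operators and amplimorphisms supply the tensor structure.
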